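\documentclass[11pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.4in, right=1.4in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\bi}{{+-}}
\newcommand{\wt}{\operatorname{wt}}

\title[Fourientations and the Tutte polynomial: a short proof]{Fourientations and the Tutte Polynomial:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fourientation assigns to every edge of a graph a subset of its two directions. Backman and Hopkins proved that the fourientations satisfying both a Tutte cut property and a Tutte cycle property have a generating function of the form
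\[(k+m)^{n-1}(k+l)^g\,T\left(\frac{x_0}{k+m},\frac{y_0}{k+l}\right).\]
We give a short proof of this theorem in its full axiomatic form. As the state of one edge varies, the product of the indicator functions of the two properties is an affine function of its two factors. So the deletion-contraction recurrence need only be checked for each factor separately, where it can be read off from the axioms. We then verify the axioms for the $64$ min-edge classes by adding two vectors in the cut space or cycle space. The same arguments yield an expansion of the Tutte polynomial by fourientation activities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All graphs in this paper are finite and connected, and may have loops and parallel edges. A graph $G$ has $n$ vertices, edge set $E$, cyclomatic number $g:=|E|-n+1$ and Tutte polynomial $T_G(x,y)$. We call an edge \emph{ordinary} if it is neither an isthmus nor a loop. An \emph{ordered, oriented graph} $\G$ is a graph $G$ equipped with a total order on its edges and a reference orientation. Both are inherited by the deletion $\G\setminus e$ and the contraction $\G/e$. We will recognize the Tutte polynomial through the following form of the classical recipe theorem.

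\begin{thm}[{see~\cite{Welsh}}]\label{thm:recipe}
Let $a,b,x_0,y_0$ be elements of a field, with $ab\neq0$. Let $Z$ be a function from ordered, oriented graphs to this field which equals $1$ when there are no edges and otherwise satisfies, for the maximum edge $e$,
\[Z(\G)=\begin{cases} aZ(\G/e)+bZ(\G\setminus e)&\text{if $e$ is ordinary,}\\
x_0Z(\G/e)&\text{if $e$ is an isthmus,}\\
y_0Z(\G\setminus e)&\text{if $e$ is a loop.}\end{cases}\]
Then $Z(\G)=a^{n-1}b^g\,T_G(x_0/a,\,y_0/b)$.
\end{thm}

Indeed, the right side obeys the same recurrence, by the defining recurrence of $T_G$.

Backman and Hopkins~\cite{BH} introduced axioms for two kinds of properties of fourientations, one about cuts and one about cycles. Their main theorem says that the fourientations having one property of each kind are counted by an expression as in Theorem~\ref{thm:recipe}. The axioms readily give a recurrence for each property alone. What needs proof is that the recurrence survives when the two are imposed together.

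Our aim is to show that this takes one line of algebra. Let $\chi$ and $\psi$ be the indicator functions of the cut property and the cycle property. Contracting an edge does not change $\chi$ unless the edge is in a potential cut, and deleting it does not change $\psi$ unless it is in a potential cycle. No edge is in both, so
\[(\chi-\chi_\con)(\psi-\psi_\del)=0.\]
This expresses $\chi\psi$ as an affine function of $\chi$ and $\psi$, and the recurrence for the product follows by linearity.

The proof of the main theorem is in~\S\ref{subsec:main}. In~\S\ref{subsec:minedge} we give a short proof that the min-edge properties satisfy the axioms, so that the enumeration of the $64$ min-edge classes is also obtained from scratch. In~\S\ref{sec:special} we record some specializations and show that the same arguments keep track of activities.

\subsection{History}
Stanley~\cite{Stanley} showed that $T_G(2,0)$ counts acyclic orientations. Further classes of orientations were counted by Las Vergnas~\cite{LV80}, Greene and Zaslavsky~\cite{GZ} and Gioan~\cite{Gioan}. Las Vergnas~\cite{LV84} expanded $T_G$ by orientation activities, arguing by induction on the maximum edge. Gessel and Sagan~\cite{GS}, Hopkins and Perkinson~\cite{HP} and Backman~\cite{Backman} obtained Tutte polynomial formulas for classes of partial orientations and fourientations.

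Backman and Hopkins unified many of these enumerations in~\cite[Theorem~2.13]{BH}. The axioms, the statement and the induction on the maximum edge used below are theirs. For the inductive step they first prove two lemmas on how the combined property passes to and from minors. They then divide the good fourientations into three families, according to which minors remain good, and determine by cases the fibers of the maps to the minors. The identity above replaces both lemmas, the three families and the analysis of fibers. They verify the axioms for min-edge properties by uncrossing the vertex sets of two cuts~\cite[Theorem~2.16]{BH}. Backman, Hopkins and Traldi~\cite{BHT} later derived the min-edge enumerations from an activity expansion, which rests on a key lemma with a long proof in an appendix. That lemma also falls out of our argument (Remark~\ref{rem:key}).

The closest recent work is by Bernardi and Fang~\cite{BF}, who count fourientations subject to reachability constraints. They show, by a case analysis, that the indicator function of their constraints has the same sum over the two oriented states of an edge as over the other two states. Identity~\eqref{eq:four} below has this form. Edge-by-edge comparison of directed and undirected models goes back at least to McDiarmid~\cite{McD}. Lemma~\ref{lem:disjoint} is the easy half of Minty's painting lemma~\cite{Minty} and also appears in~\cite{BH}. The cancellation in Lemma~\ref{lem:active} is the linear form of signed circuit elimination~\cite{BLV}. Our contribution is the linearization~\eqref{eq:linear}, which lets us treat cuts and cycles separately, and the short proofs that result.

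\section{Fourientations and min-edge classes}

\subsection{Notation and terminology}
Every edge $e$ of $\G$, even a loop, has two \emph{arcs}: $e^+$, which follows the reference orientation, and its reverse $e^-$. A \emph{fourientation} $\cO$ is a set of arcs. The \emph{state} of $e$ in $\cO$ is $\cO(e):=\{\varepsilon\colon e^\varepsilon\in\cO\}\subseteq\{+,-\}$. The edge is \emph{unoriented}, \emph{oriented} or \emph{bioriented} according as its state has $0$, $1$ or $2$ elements. In subscripts we abbreviate the four states to $\emptyset$, $+$, $-$ and $\bi$. With $k,l,m$ indeterminates, put
\[w_\emptyset:=l,\qquad w_+:=w_-:=k,\qquad w_\bi:=m,\qquad \wt(\cO):=\prod_{e\in E}w_{\cO(e)}.\]
If $\cP$ is a fourientation of the edges other than a given edge $e$, then $\cP_S$ denotes its extension to $\G$ in which $e$ has state $S$.

A \emph{directed cut} is the set of all arcs from a nonempty proper vertex set $U$ to its complement $U^c$. It is \emph{simple} if $U$ and $U^c$ induce connected graphs. A \emph{directed cycle} is the set of arcs of a closed walk of positive length that repeats no edge. It is \emph{simple} if the walk repeats no vertex. Forgetting directions gives \emph{cuts} and \emph{cycles}. For a simple cut $C$, let $\G_C$ be the result of contracting all edges outside $C$. For a simple cycle $C$, let $\G_C$ be the subgraph formed by $C$. In both cases $\cO_C$ is the restriction of $\cO$ to the edges of $C$.

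\begin{definition}
A \emph{potential cut} of $\cO$ is a directed cut none of whose arcs has its reverse in $\cO$. A \emph{potential cycle} of $\cO$ is a directed cycle contained in $\cO$.
\end{definition}

\begin{lemma}\label{lem:disjoint}
No edge lies in both a potential cut and a potential cycle of $\cO$.
\end{lemma}

\begin{proof}
A directed cycle that shares an edge with the directed cut from $U$ to $U^c$ must use some arc from $U^c$ to $U$. This arc is in $\cO$ if the cycle is potential, and is not in $\cO$ if the cut is potential.
\end{proof}

\subsection{Tutte fourientation properties and the main theorem}\label{subsec:main}
We first recall the axioms of~\cite[\S2.2]{BH}.

\begin{definition}
A \emph{fourientation property} labels each pair $(\G,\cO)$ as \emph{good} or \emph{bad}, giving isomorphic pairs the same label. It is a \emph{cut property} if $(\G,\cO)$ is good exactly when $(\G_C,\cO_C)$ is good for all simple cuts $C$. A \emph{Tutte cut property} is a cut property satisfying the following.
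\begin{enumerate}[label=\textbf{T\arabic*}]
\item Every bad fourientation has a potential cut.
\item Suppose that the maximum edge $e$ of $\G$ is ordinary, and let $\cP$ be a fourientation of the other edges.
\begin{enumerate}[label=\textbf{(\alph*)}]
\item If $\cP$ is good for $\G\setminus e$, then $\cP_+$ and $\cP_-$ are good for $\G$.
\item If $\cP$ is bad for $\G\setminus e$ and $\cP_\bi$ is good for $\G$, then exactly one of $\cP_+$ and $\cP_-$ is good for $\G$.
\item $\cP$ is good for $\G\setminus e$ if and only if $\cP_\emptyset$ is good for $\G$.
\end{enumerate}
\end{enumerate}
\emph{Cycle properties} and \emph{Tutte cycle properties} are defined dually: exchange cuts with cycles, $\G\setminus e$ with $\G/e$, and $\cP_\emptyset$ with $\cP_\bi$.

The \emph{bad isthmus set} $X$ of a Tutte cut property is the set of states that are bad on the graph consisting of one isthmus. The \emph{bad loop set} $Y$ of a Tutte cycle property is the set of states that are bad on the graph consisting of one loop. By \textbf{T1}, we have $\{+,-\}\notin X$ and $\emptyset\notin Y$.
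\end{definition}

\begin{thm}[{Backman--Hopkins~\cite[Theorem 2.13]{BH}}]\label{thm:main}
Fix a Tutte cut property with bad isthmus set $X$ and a Tutte cycle property with bad loop set $Y$. Put $x_0:=\sum_{S\notin X}w_S$ and $y_0:=\sum_{S\notin Y}w_S$. Then for every ordered, oriented graph $\G$,
\begin{equation}\label{eq:main}
\sum_{\cO}\wt(\cO)=(k+m)^{n-1}(k+l)^g\,T_G\left(\frac{x_0}{k+m},\frac{y_0}{k+l}\right),
\end{equation}
where $\cO$ ranges over the fourientations of $\G$ that are good for both properties.
\end{thm}

\begin{proof}
Let $\chi$ and $\psi$ be the indicator functions of being good for the cut property and for the cycle property. The left side of~\eqref{eq:main} is
\[Z(\G):=\sum_{\text{all }\cO}\wt(\cO)\,\chi(\G,\cO)\,\psi(\G,\cO),\]
which is $1$ if there are no edges. Otherwise let $e$ be the maximum edge and fix a fourientation $\cP$ of the other edges. Write $\chi_S$, $\chi_\del$, $\chi_\con$ for the values of $\chi$ at $(\G,\cP_S)$, $(\G\setminus e,\cP)$, $(\G/e,\cP)$, and likewise for $\psi$.

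Suppose that $e$ is ordinary. The simple cuts of $G/e$ are the simple cuts $C$ of $G$ that avoid $e$, and they give the same graphs $\G_C$. So $\chi_S$ is $\chi_\con$ times the product of $\chi(\G_C,(\cP_S)_C)$ over the simple cuts $C$ containing $e$. By \textbf{T1} it follows that $\chi_S\le\chi_\con$, with equality unless $e$ lies in a potential cut of $\cP_S$. Dually, $\psi_S\le\psi_\del$, with equality unless $e$ lies in a potential cycle of $\cP_S$. Lemma~\ref{lem:disjoint} now gives $(\chi_S-\chi_\con)(\psi_S-\psi_\del)=0$, that is,
\begin{equation}\label{eq:linear}
\chi_S\psi_S=\chi_S\,\psi_\del+\chi_\con\,\psi_S-\chi_\con\,\psi_\del\qquad\text{for every state $S$.}
\end{equation}

A bioriented edge lies in no potential cut, so $\chi_\bi=\chi_\con$. By \textbf{T2(c)}, $\chi_\emptyset=\chi_\del$. Moreover
\begin{equation}\label{eq:four}
\chi_++\chi_-=\chi_\del+\chi_\con.
\end{equation}
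Indeed, since $\chi_S\le\chi_\con$, both sides are $0$ if $\chi_\con=0$, and both are $2$ if $\chi_\del=1$, by \textbf{T2(a)}. In the remaining case both are $1$, by \textbf{T2(b)}. These three equations and their duals give
\begin{equation}\label{eq:single}
\begin{aligned}
\textstyle\sum_S w_S\chi_S&=(k+l)\chi_\del+(k+m)\chi_\con,\\
\textstyle\sum_S w_S\psi_S&=(k+l)\psi_\del+(k+m)\psi_\con.
\end{aligned}
\end{equation}
Multiply~\eqref{eq:linear} by $w_S$, sum over $S$, and substitute~\eqref{eq:single}. The coefficient of $\chi_\con\psi_\del$ is $(k+m)+(k+l)-(2k+l+m)=0$, and what remains is
\begin{equation}\label{eq:product}
\textstyle\sum_S w_S\chi_S\psi_S=(k+l)\chi_\del\psi_\del+(k+m)\chi_\con\psi_\con.
\end{equation}

If $e$ is an isthmus, then $G$ has the same simple cycles as $G/e$ and one more simple cut, namely $\{e\}$. Hence $\sum_S w_S\chi_S\psi_S=x_0\,\chi_\con\psi_\con$. Dually, if $e$ is a loop, this sum is $y_0\,\chi_\del\psi_\del$. In each of the three cases, multiplying by $\wt(\cP)$ and summing over $\cP$ gives the recurrence of Theorem~\ref{thm:recipe} with $a=k+m$ and $b=k+l$.
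\end{proof}

\begin{remark}
Both sides of~\eqref{eq:main} are polynomials in $k,l,m$. At nonnegative integers the left side counts the good $(k,l,m)$-fourientations of~\cite{BH}, in which each oriented, unoriented or bioriented edge receives one of $k$, $l$ or $m$ colors, respectively.
\end{remark}

\subsection{Min-edge classes}\label{subsec:minedge}
Theorem~\ref{thm:main} is now proved. We turn to its principal examples, handling cuts and cycles in a single argument. Words in parentheses refer to the cycle case.

\begin{definition}
Let $\delta\in\{+,-\}$, and let $X$ be a set of states not containing $\{+,-\}$ (not containing $\emptyset$). The \emph{min-edge cut (cycle) property} $(X,\delta)$ declares $\cO$ bad when it has a potential cut (cycle) $C$ whose minimum edge $f$ satisfies both of these conditions:
\begin{enumerate}[label=(\roman*)]
\item $\cO(f)\in X$;
\item if $f$ is unoriented (bioriented), then $f^\delta\in C$.
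\end{enumerate}
\end{definition}

Let us restate this. Call an arc \emph{open} if its reverse is not in $\cO$ (if it is in $\cO$). The potential cuts (cycles) are then the directed cuts (cycles) made of open arcs. If an edge $f$ has exactly one open arc, \emph{mark} that arc. If it has two, mark $f^\delta$. The \emph{leading arc} of a directed cut or cycle is its arc on the minimum edge. Call $f$ \emph{active} if it has a marked arc which is the leading arc of some potential cut (cycle). Then $\cO$ is good for $(X,\delta)$ exactly when no active edge has its state in $X$.

Let $\Lambda(G)\subseteq\mathbb{R}^E$ be the cut (cycle) space, spanned by the signed incidence vectors of the directed cuts (cycles). The \emph{arcs} of $z\in\Lambda(G)$ are the $f^{\operatorname{sign}z_f}$ with $z_f\ne0$, and the one with $f$ minimum is its leading arc. We use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
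\item Every arc of $z\in\Lambda(G)$ belongs to a simple directed cut (cycle) consisting of arcs of $z$. This follows from the usual decomposition of a tension (flow) into simple cuts (cycles) without cancellation; see~\cite{Rock}.
\item If $e$ is ordinary, then forgetting the coordinate $e$ is an isomorphism from $\Lambda(G)$ onto $\Lambda(G\setminus e)$ (onto $\Lambda(G/e)$).
\end{enumerate}
A \emph{witness} for $f$ is a nonzero $z\in\Lambda(G)$ whose arcs are all open and whose leading arc is the marked arc of $f$. By (F1), an edge is active if and only if it has a witness, and in that case its marked arc leads a \emph{simple} potential cut (cycle).

\begin{lemma}\label{lem:active}
Suppose that the maximum edge $e$ is ordinary, and let $\cP$ be a fourientation of the other edges. Let $A_S$ be the set of active edges of $\cP_S$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A_+\cup A_-$ equals $A_\emptyset$ \textup{(}equals $A_\bi$\textup{)}, and this is the set of active edges of $\cP$ in $\G\setminus e$ \textup{(}in $\G/e$\textup{)};
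\item $A_+$ and $A_-$ are, in some order, $A_\emptyset$ and $A_\bi$.
\end{enumerate}
In particular, $e$ belongs to no $A_S$.
\end{lemma}

\begin{proof}
By (F2), no nonzero vector of $\Lambda(G)$ is supported on $e$ alone. As $e$ is maximum, it is therefore never active, and the isomorphism in (F2) preserves leading arcs. For $f\neq e$, let $W_f$ be the set of $z\in\Lambda(G)$ whose image is a witness for $f$ with respect to $\cP$. Then $f\in A_S$ if and only if some $z\in W_f$ either vanishes at $e$ or has an arc on $e$ that is open in state $S$.

Thus $f\in A_+$ means that some $z\in W_f$ has $z_e\geq0$, and $f\in A_-$ means that some $z\in W_f$ has $z_e\le0$. In the state where both arcs of $e$ are open, the active set is $\{f\colon W_f\ne\emptyset\}=A_+\cup A_-$. This proves (a). In the state where neither is open, the active set is
\[B:=\{f\colon z_e=0\text{ for some }z\in W_f\}\subseteq A_+\cap A_-.\]

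For (b) it is enough to show that $A_+=B$ or $A_-=B$. If not, take $f\in A_+\setminus B$ and $f'\in A_-\setminus B$. After scaling, there are $z\in W_f$ and $z'\in W_{f'}$ with $z_e=1$ and $z'_e=-1$. The sum $z+z'$ vanishes at $e$, and each of its arcs is an arc of $z$ or of $z'$, so is open. Its leading arc is the marked arc of $\min(f,f')$: there is no cancellation even if $f=f'$, because an edge has at most one marked arc. Hence $\min(f,f')\in B$, a contradiction.
\end{proof}

\begin{thm}[{\cite[Theorem 2.16]{BH}}]\label{thm:minedge}
The min-edge cut (cycle) property $(X,\delta)$ is a Tutte cut (cycle) property, and its bad isthmus (loop) set is $X$.
\end{thm}

\begin{proof}
Activity is detected on simple cuts (cycles), so this is a cut (cycle) property. Axiom \textbf{T1} is clear. For \textbf{T2}, note that $\cP_S$ is good exactly when $A_S$ contains no edge whose state in $\cP$ lies in $X$. So Lemma~\ref{lem:active}(a) gives \textbf{T2(a)} and \textbf{T2(c)}. Under the hypothesis of \textbf{T2(b)}, exactly one of $\cP_\emptyset$ and $\cP_\bi$ is good, and Lemma~\ref{lem:active}(b) gives the conclusion. Finally, a lone isthmus (loop) is active unless it is bioriented (unoriented), so its bad states are those in $X$.
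\end{proof}

Fixing $\delta=-$ leaves eight min-edge cut properties and eight min-edge cycle properties. Their pairwise intersections are the $64$ \emph{min-edge classes}. Theorems~\ref{thm:main} and~\ref{thm:minedge} enumerate them all.

\begin{cor}
The min-edge class with bad isthmus set $X$ and bad loop set $Y$ has generating function~\eqref{eq:main}.
\end{cor}

\section{Specializations and activities}\label{sec:special}

\subsection{Partial and total orientations}
Setting $(k,l,m)$ equal to $(1,1,0)$ or $(1,0,1)$ counts partial orientations, and $(1,0,0)$ counts total orientations. For example, take $X=\emptyset$ and $Y=\{\{+\},\{-\}\}$, so that $x_0=2k+l+m$ and $y_0=l+m$. At $(1,1,0)$ we obtain the count $2^gT_G(3,1/2)$ of acyclic partial orientations from~\cite{GS}, and at $(1,0,0)$ we obtain Stanley's $T_G(2,0)$. The complete tables are in~\cite[\S3]{BH}.

\subsection{Activities}
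The passage from~\eqref{eq:linear} and~\eqref{eq:single} to~\eqref{eq:product} does not require $\chi$ and $\psi$ to take values in $\{0,1\}$. This gives the following formula, which is stated in~\cite[\S3.5]{BH} and proved, in a twelve-variable refinement, in~\cite{BHT}. Let $I(\cO)$ and $L(\cO)$ be the sets of active edges of~\S\ref{subsec:minedge} for cuts and for cycles, respectively. Let $\xi_S$ and $\eta_S$ be indeterminates, except that $\xi_\bi:=\eta_\emptyset:=1$.

\begin{thm}\label{thm:activity}
Put $x_0:=\sum_S w_S\xi_S$ and $y_0:=\sum_S w_S\eta_S$. Then
\begin{multline*}
\sum_{\text{\rm all }\cO}\wt(\cO)\prod_{f\in I(\cO)}\xi_{\cO(f)}\prod_{f\in L(\cO)}\eta_{\cO(f)}\\
=(k+m)^{n-1}(k+l)^g\,T_G\left(\frac{x_0}{k+m},\frac{y_0}{k+l}\right).
\end{multline*}
\end{thm}

\begin{proof}
Let $\chi$ and $\psi$ be the two products, and keep the notation of the proof of Theorem~\ref{thm:main}. Suppose that $e$ is ordinary. If $e$ lies in no potential cut of $\cP_S$, then $\cP_S$ has the same potential cuts as $\cP$ has in $\G/e$, so $\chi_S=\chi_\con$. Dually, $\psi_S=\psi_\del$ if $e$ lies in no potential cycle of $\cP_S$. This gives~\eqref{eq:linear}, as well as $\chi_\bi=\chi_\con$ and $\psi_\emptyset=\psi_\del$. Lemma~\ref{lem:active} gives $\chi_\emptyset=\chi_\del$ and~\eqref{eq:four}, and their duals. So~\eqref{eq:single} holds, and with it~\eqref{eq:product}.

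Activity is detected on simple cuts and cycles. Therefore $\chi_S\psi_S=\xi_S\chi_\con\psi_\con$ if $e$ is an isthmus, and $\chi_S\psi_S=\eta_S\chi_\del\psi_\del$ if $e$ is a loop. Now sum over $S$ and $\cP$ and apply Theorem~\ref{thm:recipe} as before.
\end{proof}

\begin{remark}\label{rem:key}
The derivation of~\eqref{eq:product} just given is unchanged if the sign $\delta$ depends on the edge and each edge has its own indeterminates. Then $\chi\psi$ is a monomial that records the pair $(I,L)$. Compare the coefficients of $l$, $m$ and $k$ in~\eqref{eq:product}. We find that $\cP_\emptyset$ has the same pair $(I,L)$ as the deletion, that $\cP_\bi$ has the same pair as the contraction, and that $\cP_+$ and $\cP_-$ have these two pairs in some order. This is the key lemma of~\cite[\S3]{BHT}.
\end{remark}

\end{document}
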